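# Sharp rates for convergence in total variation on Wiener chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nourdin and Poly proved that a sequence in a sum of Wiener chaoses of order at most $p$, with a nonconstant limit in law, satisfies $d_{TV}\le C\,d_{FM}^{1/(2p+1)}$. Kosov improved the exponent to $1/(p+1)$. We prove that $d_{TV}\le C_{p,\delta}\,d_{Kol}^{1-\delta}$ for all pairs of such variables and all $\delta>0$, and that this fails for $\delta=0$. We deduce the optimal Nourdin–Poly exponent for every limit whose distribution function has Hölder index below one. In particular, Kosov's exponent can be improved for every limit except $a+b(Z+c)^p$ with $Z$ Gaussian. In a single chaos of order $p\ge5$ we obtain the optimal uniform exponent $2/(p+2)$, and we replace the exponent $1/p$ in the Davydov–Martynova and Carbery–Wright inequalities by the optimal $2/p$.

## 1. Introduction

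Let $X_1,X_2,\dots$ be independent standard Gaussian variables. Write $\mathcal H_p$ for the $p$-th Wiener chaos and $\mathcal P_p=\bigoplus_{k\le p}\mathcal H_k$. Throughout, $p\ge2$. We use the distances

$$d_{TV}(F,G)=\sup_A|\mathbb P(F\in A)-\mathbb P(G\in A)|,\qquad d_{Kol}(F,G)=\sup_t|\mathbb P(F\le t)-\mathbb P(G\le t)|,$$

$$d_{FM}(F,G)=\sup\{|\mathbb E\phi(F)-\mathbb E\phi(G)|:\ \phi\in C^1,\ |\phi|\le1,\ |\phi'|\le1\},$$

and the concentration function $Q_F(\varepsilon)=\sup_t\mathbb P(|F-t|\le\varepsilon)$.

### 1.1. Previous results

Nourdin and Poly [16, Theorem 3.1] proved that if $F_n\in\mathcal P_p$ converges in law to a nonconstant $F_\infty$, then

$$d_{TV}(F_n,F_\infty)\le C\,d_{FM}(F_n,F_\infty)^{\theta}\tag{1}$$

with $\theta=1/(2p+1)$. After work of Bogachev, Kosov and Zelenov [1], Kosov [12] proved

$$d_{TV}(F,G)\le C_{p,\sigma}\,d_{FM}(F,G)^{1/(p+1)}\tag{2}$$

for all $F,G\in\mathcal P_p$ with variances at least $\sigma^2>0$. This is the best previously known general exponent, and it is optimal for the limit $X_1^p$. Kosov and Zhukova [14] recently obtained the exponent $1/(k(p-1)+2)$ for $\mathbb R^k$-valued polynomials, which is again $1/(p+1)$ when $k=1$. For the special case of a Gaussian limit in a single chaos, optimal rates in terms of cumulants are known [15, 8].

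For $F,G$ in the single chaos $\mathcal H_p$, Davydov and Martynova [5] stated

$$d_{TV}(F,G)\le C\|F-G\|_2^{1/p}.\tag{3}$$

This was proved with exponent $1/(2p)$ in [16], and with exponent $1/p$ for general polynomials in [13].

Herry, Malicet and Poly [9, Theorem 3.1] showed that every limit in law of elements of $\mathcal P_p$ has the law of an element of $\mathcal P_p$. So in (1) we may assume $F_\infty\in\mathcal P_p$.

### 1.2. New results

**Theorem A.** *For every $\delta\in(0,1)$ there is $C=C(p,\delta)$ such that*

$$d_{Kol}(F,G)\le d_{TV}(F,G)\le C\,d_{Kol}(F,G)^{1-\delta}\qquad\text{for all }F,G\in\mathcal P_p.$$

*No such inequality holds with $\delta=0$.*

No normalization or nondegeneracy is assumed. For comparison, (2) and truncation give only exponents below $1/(p+1)$ in terms of $d_{Kol}$.

For nonconstant $G\in\mathcal P_p$, define

$$\alpha(G)=\sup\{a:\ Q_G(\varepsilon)=O(\varepsilon^a)\text{ as }\varepsilon\to0\}\in[1/p,1].$$

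Let $\theta_p(G)$ be the supremum of those $\theta$ for which some constant $C$ gives $d_{TV}(F,G)\le C\,d_{FM}(F,G)^\theta$ for all $F\in\mathcal P_p$. Thus (1) holds for every $\theta<\theta_p(F_\infty)$.

**Theorem B.** *Let $G\in\mathcal P_p$ be nonconstant.*

1. *We have $\theta_p(G)\ge\dfrac{\alpha(G)}{1+\alpha(G)}$, with equality whenever $\alpha(G)<1$.*
2. *If $G$ has the law of $a+b(X_1+c)^p$, then $\theta_p(G)=\frac1{p+1}$. For every other $G$, $\theta_p(G)\ge\frac1p$.*

The value in part 1 does not depend on $p$. For example, the limit $X_1^2-1$ has exponent $1/3$ for every $p$. For $p\ge3$, the bound $1/p$ in part 2 is attained by $X_1^{p-1}$.

In a single chaos the improvement is uniform in the limit. For $0<\varepsilon\le1$ put

$$\omega_p(\varepsilon)=\begin{cases}\varepsilon^{1/2},&p=2,3,\\ \varepsilon^{1/2}\log^3(e/\varepsilon),&p=4,\\ \varepsilon^{2/p},&p\ge5.\end{cases}$$

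**Theorem C.** *Let $F,G\in\mathcal H_p$ satisfy $\|F\|_2,\|G\|_2\ge\sigma>0$, and let $0<\varepsilon\le1$. The following hold with $C=C(p,\sigma)$.*

1. *$Q_F(\varepsilon)\le C\omega_p(\varepsilon)$, and $d_{TV}(F,F+h)\le C\omega_p(\varepsilon)$ for $|h|\le\varepsilon$.*
2. *With $d=d_{FM}(F,G)$,*
$$d_{TV}(F,G)\le C\begin{cases}d^{1/3},&p=2,3,\\ d^{1/3}\log^2(e+1/d),&p=4,\\ d^{2/(p+2)},&p\ge5.\end{cases}$$
3. *If $\|F-G\|_2\le\varepsilon$, then $d_{TV}(F,G)\le C\omega_p(\varepsilon)$.*

*None of the powers of $\varepsilon$ or $d$ can be increased. If $F_n\in\mathcal H_p$ converges in law to a nonconstant $F_\infty$, then part 2 holds for $(F_n,F_\infty)$ with a constant independent of $n$.*

For every $p\ge3$, this improves (2), (3) and the Carbery–Wright exponent on $\mathcal H_p$. The case $p=2$ is already known.

We do not decide whether the logarithms for $p=4$ are necessary, whether the supremum $\theta_p(G)$ is attained, or what its value is when $\alpha(G)=1$. The constant in Theorem A is not explicit.

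### 1.3. Conventions and standard facts

On $\mathbb R^n$, expectations refer to a standard Gaussian vector $X$, and $|\cdot|$ is the Euclidean or Hilbert–Schmidt norm. No constant depends on $n$. We write $\nabla^*v=x\cdot v-\operatorname{div}v$ and $L=-\nabla^*\nabla$, so that $L=-k$ on $\mathcal H_k$. Recall that

$$\mathbb E[v\cdot\nabla f]=\mathbb E[f\,\nabla^*v],\qquad \mathbb E(\nabla^*v)^2\le\mathbb E|v|^2+\mathbb E|\nabla v|^2.\tag{4}$$

By hypercontractivity, the $L^r$ norms, $1\le r<\infty$, are equivalent on polynomials of bounded degree. Consequently the operations $PQ$, $\nabla P\cdot\nabla Q$ and $LP$ are bounded in $L^2$ on such polynomials. The Paley–Zygmund inequality gives $\mathbb P(|P|\ge\|P\|_2/2)\ge c$, where $c>0$ depends only on the degree.

The Carbery–Wright inequality [3] states that $\mathbb P(|P|\le\varepsilon\|P\|_2)\le C_k\varepsilon^{1/k}$ for nonzero $P\in\mathcal P_k$. Nonconstant elements of $\mathcal P_p$ have densities.

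## 2. Proof of Theorem A

We show that every density in question is close in $L^1$ to a piecewise polynomial with few pieces. To do so we approximate $F$ by $h(q_1,\dots,q_m)$, where $m$ is bounded and the law of $q$ is essentially smooth. We then study images of smooth densities under $h$.

### 2.1. Nonsingular decompositions

We use the following result of Kane [10, §3.2; Proposition 11 in the arXiv version].

> **(K)** Given $k\ge1$ and $\tau,B>0$, there is $K$ with the following property. Let $P$ be a polynomial of degree $k$ on $\mathbb R^n$ with $\|P\|_2\le1$. Let $0<\lambda<1/2$ and suppose $\mathbb P(|\nabla P|<\lambda)>\lambda^B$. Then there are at most $K$ pairs of polynomials $u_i,v_i$ of degree less than $k$, with $\deg u_i+\deg v_i=k$ and $\|u_i\|_2\|v_i\|_2\le K\lambda^{-\tau}$, such that the projection of $P-\sum u_iv_i$ on $\mathcal H_k$ has norm at most $K\lambda^{1-\tau}$.

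The next lemma is also due to Kane [11, Theorem 6]. Since [11] only refers to the method of [10], we derive it from (K).

**Lemma 1.** *Given $p$, $c\in(0,1)$ and $N>0$, there is $M$ with the following property. Let $0<\varepsilon<1/M$, and let $F$ be a polynomial on $\mathbb R^n$ of degree at most $p$ with $\|F\|_2\le1$. Then there are $m\le M$ and polynomials $q_1,\dots,q_m$ on $\mathbb R^n$ and $h$ on $\mathbb R^m$, all of degree at most $p$, such that*

$$\|q_i\|_2\le1,\qquad\|F-h(q)\|_2\le\varepsilon^N,\qquad\mathbb P(\det\Gamma<\varepsilon^c)\le\varepsilon,$$

*where $\Gamma_{ij}=\nabla q_i\cdot\nabla q_j$.*

*Proof.* Suppose not, and choose a counterexample $(n_\nu,\varepsilon_\nu,F_\nu)$ for each $M=\nu\in\mathbb N$. Fix a nonprincipal ultrafilter $\mathcal U$. All objects below are sequences indexed by $\nu$, and assertions are meant for $\mathcal U$-almost all $\nu$. Put

$$\operatorname{val}(P)=\lim_{\mathcal U}\frac{\log\|P_\nu\|_2}{\log\varepsilon_\nu}\in[-\infty,\infty].$$

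Let $A_k$ consist of the sequences of polynomials of degree at most $k$ with $\operatorname{val}>-\infty$. By hypercontractivity, $\operatorname{val}(PQ)\ge\operatorname{val}P+\operatorname{val}Q$ for such sequences. Let $D_k$ be the $A_0$-module generated by $A_{k-1}$ and the products $A_iA_{k-i}$, $0<i<k$. Call an event *negligible* if, for every fixed $B$, its probability is at most $\varepsilon^B$.

For $P\in A_k$ and $b>0$, (K) implies

$$\{|\nabla P|<\varepsilon^b\}\text{ is not negligible}\quad\Longrightarrow\quad\sup_{E\in D_k}\operatorname{val}(P-E)\ge b.\tag{5}$$

This is trivial if $P\in A_{k-1}$. Otherwise choose $a\ge0$ with $\|\varepsilon^aP\|_2\le1$, and apply (K) to $\varepsilon^aP$ with $\lambda=\varepsilon^{a+b}$. Absorbing the lower chaoses into $E$ gives $\operatorname{val}(P-E)\ge(a+b)(1-\tau)-a$. Now let $\tau\to0$.

*Construction.* We maintain an expression $h(P_1,\dots,P_l)$ with

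$$\operatorname{val}\big(F-h(P_1,\dots,P_l)\big)>N.\tag{6}$$

Each variable $P_i$ has a weight $k_i\ge1$ and belongs to $A_{k_i}$. The polynomial $h$ has coefficients in $A_0$ and weighted degree at most $p$. Some variables are marked as final. We start with the single unmarked variable $F$, of weight $p$.

Take an unmarked variable $P$ of largest weight $k$. Let $S$ be the $A_0$-module generated by $D_k$ and the final variables of weight $k$, and put $s=\sup_{E\in S}\operatorname{val}(P-E)$.

- If $s=\infty$, replace $P$ by some $E\in S$ with $\operatorname{val}(P-E)$ so large that (6) persists.
- If $s<\infty$ and this case occurs for the $j$-th time, put $b=c2^{-j-1}$. Choose $E\in S$ with $\operatorname{val}(P-E)>s-b$, and set $q=(P-E)/\|P-E\|_2$. Replace $P$ by $E+\|P-E\|_2\,q$, and mark $q$ as a final variable of weight $k$. Then
$$\sup_{E'\in S}\operatorname{val}(q-E')<b.\tag{7}$$

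In both cases, the finitely many lower-degree elements used to write $E$ become unmarked variables of smaller weight, or coefficients if they lie in $A_0$. The process therefore terminates.

List the final variables as $q_1,\dots,q_m$ by increasing weight, and within each weight by order of creation. Let $b_i,S_i$ be the data attached to $q_i$. Then $2\sum b_i\le c$, and $q_j\in S_i$ whenever $j<i$.

*Nonsingularity.* We show by induction on $i$ that, outside a negligible event,

$$\operatorname{dist}\big(\nabla q_i,\operatorname{span}\{\nabla q_j:j<i\}\big)\ge\varepsilon^{b_i}.\tag{8}$$

Outside a negligible event, all $|\nabla q_j|\le\varepsilon^{-1}$ and the Gram determinant of the first $i-1$ gradients is at least $\varepsilon^c$. By Cramer's rule, the projection of $\nabla q_i$ on their span then has coefficients bounded by a fixed power of $1/\varepsilon$. Round these coefficients to multiples of $\varepsilon^{b_i+2}$. The number of possible results is at most a fixed power of $1/\varepsilon$.

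If (8) failed on a non-negligible event, the pigeonhole principle would therefore give deterministic $a_j\in A_0$ such that

$$\Big|\nabla\Big(q_i-\sum_{j<i}a_jq_j\Big)\Big|<2\varepsilon^{b_i}$$

on a non-negligible event. Applying (5) for every $b<b_i$ contradicts (7).

By (8), $\det\Gamma\ge\varepsilon^c$ outside a negligible event. Together with (6), this gives the required decomposition for some $\nu\ge m$, a contradiction. ∎

### 2.2. Polynomial images of smooth densities

Here *definable* refers to the structure $\mathbb R_{an,\exp}$, which is o-minimal [7]. We use three standard properties of o-minimal structures [6]:

- definable choice;
- a definable function of one variable is $C^2$, with second derivative of locally constant sign, outside a finite set;
- the members of a definable family of finite sets have bounded cardinality.

We also use the theorem of Comte, Lion and Rolin [4]: the volume of the members of a semialgebraic family of bounded sets is a definable function of the parameters.

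**Lemma 2.** *Given $m,p,r\ge1$, there is $C$ with the following property. For each nonconstant polynomial $h$ on $\mathbb R^m$ of degree at most $p$, there is a set $\Sigma\ni0$ of at most $C$ real numbers such that, for every smooth $w$ supported in $[-1,1]^m$, the function $\Phi(t)=\int_{\{h\le t\}}w$ satisfies*

$$|\Phi^{(r)}(t)|\le C\operatorname{dist}(t,\Sigma)^{-r}\max_{|\kappa|=r+m+1}\|\partial^\kappa w\|_{L^1(\mathbb R^m)}\qquad(t\notin\Sigma).$$

*The constant $C$ does not depend on the coefficients of $h$.*

The device of differentiating along a definable curve of maximizers is borrowed from the proof of the Yomdin–Gromov parametrization theorem in [17].

*Proof.* Put $I=[-1,1]^m$. Taylor's formula along rays, averaged over directions, gives Sobolev's representation

$$w=\sum_{|\kappa|=r+m+1}c_\kappa\,K_\kappa*\partial^\kappa w,\qquad K_\kappa(y)=y^\kappa/|y|^m.$$

Each $K_\kappa$ is semialgebraic. It is also $C^r$, being homogeneous of degree $r+1$ and smooth away from $0$. Fix a compactly supported semialgebraic $C^r$ function $\zeta$ equal to $1$ on $I$. Then

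$$\Phi(t)=\sum_\kappa c_\kappa\int_I g_\kappa(t,z)\,\partial^\kappa w(z)\,dz,\qquad g_\kappa(t,z)=\int_{\{h\le t\}}\zeta(y)K_\kappa(y-z)\,dy.$$

It suffices to bound $\partial_t^rg$ on $I$ for each $g=g_\kappa$.

The function $g$ is a difference of two volumes of semialgebraic sets in $\mathbb R^{m+1}$, so it is definable in $(h,t,z)$. Let $\Sigma_0$ consist of $0$ and the finitely many critical values of $h$. Using $h$ as a local coordinate near a regular level set, we see that $g$ is $C^r$ on $(\mathbb R\setminus\Sigma_0)\times\mathbb R^m$.

We construct finite sets $\Sigma_0\subset\dots\subset\Sigma_r$, depending definably on $h$, such that

$$|\partial_t^j\partial_z^\mu g(t,z)|\le C\operatorname{dist}(t,\Sigma_j)^{-j}\qquad(t\notin\Sigma_j,\ z\in I,\ |\mu|\le r-j).\tag{9}$$

For $j=0$, differentiate under the integral sign.

Assume (9) for some $j<r$. For $|\mu|<r-j$ put $G=\partial_t^j\partial_z^\mu g$. Choose, definably in $(h,t)$, a point $z(t)\in I$ maximizing $|\partial_tG(t,\cdot)|$, and put $f(t)=G(t,z(t))$. Enlarge $\Sigma_j$ to a finite set $\Sigma_{j+1}$, definable in $h$, so that on each complementary interval, for every such $\mu$, the functions $f,z_1,\dots,z_m$ are $C^2$ with monotone derivative.

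If $u'$ is monotone on $[t-\rho,t+\rho]$, then $u'(t)$ lies between the two one-sided difference quotients. Hence $|u'(t)|\le2\rho^{-1}\sup_{[t-\rho,t+\rho]}|u|$. With $\rho=\frac12\operatorname{dist}(t,\Sigma_{j+1})$, this gives

$$|f'(t)|\le C\rho^{-j-1},\qquad|z'(t)|\le C\rho^{-1}.$$

Also $|\nabla_zG(t,z(t))|\le C\rho^{-j}$ by (9). Therefore

$$\max_{z\in I}|\partial_tG(t,z)|=|f'(t)-\nabla_zG(t,z(t))\cdot z'(t)|\le C\rho^{-j-1}.$$

This proves (9) for $j+1$. Let $\Sigma$ be the union over $\kappa$ of the sets $\Sigma_r$. Its cardinality is bounded because it depends definably on $h$. ∎

### 2.3. Approximation by piecewise polynomials

**Proposition 3.** *Given $p$ and $\delta\in(0,1)$, there is $C$ with the following property. For every nonconstant $F\in\mathcal P_p$ and $0<\varepsilon\le1$, the density of $F$ is within $C\varepsilon$ in $L^1(\mathbb R)$ of a piecewise polynomial with at most $C\varepsilon^{-\delta}$ pieces, each of degree at most $C$.*

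*Proof.* We may assume that $\varepsilon$ is small. The statement is invariant under affine changes of $F$, so assume $\mathbb EF=0$ and $\|F\|_2=1$. By $L^2$ approximation and (2), we may also assume that $F$ is a polynomial on some $\mathbb R^n$.

Apply Lemma 1 with $c=\delta/5$ and $N=p+1$. By (2), $d_{TV}(F,h(q))\le C\varepsilon$. Put

$$\eta=\varepsilon^c,\qquad D=\det\Gamma,\qquad\chi=b_0(D/\eta,\eta q).$$

Here $b_0$ is a fixed smooth $[0,1]$-valued function with bounded derivatives, supported in $[\frac12,\infty)\times[-1,1]^m$ and equal to $1$ on $[1,\infty)\times[-\frac12,\frac12]^m$. Lemma 1 and hypercontractivity give $\mathbb E(1-\chi)\le C\varepsilon$.

We claim that, for every test function $\phi$ on $\mathbb R^m$,

$$|\mathbb E[\chi\,(\partial^\kappa\phi)(\eta q)]|\le C_\kappa\,\eta^{-3|\kappa|}\|\phi\|_\infty.\tag{10}$$

This is Malliavin's integration by parts with a cutoff. Put $u_i=\sum_j\operatorname{adj}(\Gamma)_{ij}\nabla q_j$, so that $u_i\cdot\nabla[\phi(\eta q)]=\eta D\,(\partial_i\phi)(\eta q)$. Consider a weight $P\,b(D/\eta,\eta q)$, where $P$ is a polynomial and $b(s,y)$ is smooth, bounded with all its derivatives, and zero for $s\le1/2$. With $\tilde b=b/s$, formula (4) gives

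$$\mathbb E[Pb\,(\partial_i\phi)(\eta q)]=\eta^{-2}\,\mathbb E\Big[\phi(\eta q)\Big(\tilde b\,\nabla^*(Pu_i)-\eta^{-1}(\partial_s\tilde b)\,Pu_i\cdot\nabla D-\eta\sum_j(\partial_{y_j}\tilde b)\,Pu_i\cdot\nabla q_j\Big)\Big].$$

The right side involves boundedly many weights of the same form, with coefficients at most $\eta^{-3}$. Their polynomial factors are built from $P$ and the $q_j$ by the bounded operations of §1.3. Iterating proves (10).

By (10), the image of the measure $\chi\,d\mathbb P$ under $\eta q$ has a smooth density $w$, supported in $[-1,1]^m$, with $\|\partial^\kappa w\|_{L^1}\le C_\kappa\eta^{-3|\kappa|}$. Let $\varrho$ be the density of the image of $\chi\,d\mathbb P$ under $h(q)$. It is within $C\varepsilon$ in $L^1$ of the density of $F$.

Fix an integer $r$ with $c(r-3M-7)\ge2$. Lemma 2, applied to the nonconstant polynomial $h(\cdot/\eta)$, gives

$$|\varrho^{(r-1)}(t)|\le C\eta^{-3(r+M+1)}d(t)^{-r},\qquad d(t)=\operatorname{dist}(t,\Sigma).$$

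Since $\Sigma$ contains $0$ and has at most $C$ points, the Carbery–Wright and Chebyshev inequalities show that $d(F)\in[\varepsilon^p,\varepsilon^{-1}]$ with probability at least $1-C\varepsilon$. Cover this range by $O(\log(1/\varepsilon))$ shells $\{2^i\le d<2^{i+1}\}$. Each shell is a union of at most $2|\Sigma|$ intervals of length at most $2^i$. Cut each of these into $J=\lceil\eta^{-4}\rceil$ equal parts.

On each part, replace $\varrho$ by a Taylor polynomial of degree $r-2$. Outside the shells, replace it by $0$, at a cost of $C\varepsilon$. The $L^1$ error on one part is at most $C\eta^{-3(r+M+1)}J^{-r}$. So the total error on the shells is at most

$$C\log(1/\varepsilon)\,\eta^{-3(r+M+1)}J^{1-r}\le C\log(1/\varepsilon)\,\eta^{r-3M-7}\le C\varepsilon.$$

The number of pieces is at most $C\varepsilon^{-4c}\log(1/\varepsilon)\le C\varepsilon^{-\delta}$. ∎

### 2.4. End of the proof

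The inequality $d_{Kol}\le d_{TV}$ is trivial. If $F$ or $G$ is constant, then $d_{Kol}(F,G)$ is either $0$ or at least $1/2$, and there is nothing more to prove.

Otherwise let $f,g$ be the densities of $F,G$, and let $\tilde f,\tilde g$ be their approximations from Proposition 3. The set $A=\{\tilde f>\tilde g\}$ is a disjoint union of at most $C\varepsilon^{-\delta}$ intervals. Hence

$$d_{TV}(F,G)=\int(f-g)_+\le\int_A(f-g)+C\varepsilon\le C\varepsilon^{-\delta}d_{Kol}(F,G)+C\varepsilon.$$

Take $\varepsilon=d_{Kol}(F,G)$.

It remains to exclude $\delta=0$. Fix $k\ge2$. Take a real polynomial of degree $k$ with distinct real roots $\lambda_i$, and perturb its constant term slightly to get real roots $\mu_i$. By Newton's identities, the power sums of the two families agree in orders less than $k$ and differ in order $k$.

The $j$-th cumulant of $U=\sum_{i\le k}\lambda_iX_i^2$ is $2^{j-1}(j-1)!\sum\lambda_i^j$. So $U$ and $V=\sum_{i\le k}\mu_iX_i^2$ have equal moments of order less than $k$ and different $k$-th moments.

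Let $\varphi$ be the standard Gaussian density. By Taylor's formula, the densities of $X_{k+1}+tU$ and $X_{k+1}+tV$ differ by $at^k\varphi^{(k)}+O(t^{k+1})$ in $L^1$, with $a\ne0$. As $t\to0$, the ratio $d_{TV}/d_{Kol}$ for these two elements of $\mathcal P_2$ tends to

$$\frac{\|\varphi^{(k)}\|_{L^1}}{2\|\varphi^{(k-1)}\|_\infty}\ge\frac{\pi\sup_\xi|\xi|^ke^{-\xi^2/2}}{\int|\xi|^{k-1}e^{-\xi^2/2}\,d\xi}=\frac{\pi(k/e)^{k/2}}{2^{k/2}\,\Gamma(k/2)}\ge c\sqrt k.$$

Here we used the Fourier transform and Stirling's formula. Since $k$ is arbitrary, Theorem A is proved. ∎

## 3. Proof of Theorem B

### 3.1. Part 1

Write $\alpha=\alpha(G)$. Approximating indicators of half-lines by Lipschitz functions gives

$$d_{Kol}(F,G)\le Q_G(\varepsilon)+\varepsilon^{-1}d_{FM}(F,G)\qquad(0<\varepsilon\le1).$$

Thus $d_{Kol}\le C\,d_{FM}^{a/(1+a)}$ for every $a<\alpha$. Theorem A now gives $\theta_p(G)\ge\alpha/(1+\alpha)$.

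For the converse, let $Z$ be a standard Gaussian variable independent of $G$, and put $G_\varepsilon=G+\varepsilon Z$. After relabelling coordinates, $G_\varepsilon\in\mathcal P_p$.

**Lemma 4.** *Suppose $\alpha<1$. Then, as $\varepsilon\to0$:*

*(i) $d_{FM}(G,G_\varepsilon)=O(\varepsilon^{1+a})$ for every $0<a<\alpha$;*

*(ii) if $d_{TV}(G,G_\varepsilon)=O(\varepsilon^\gamma)$ with $\gamma>0$, then $\gamma\le\alpha$.*

*Proof.* (i) Since $d_{Kol}(G,G+h)\le Q_G(|h|)$, Theorem A gives $d_{TV}(G,G+h)\le C|h|^a$ for all real $h$. So, if $|\phi'|\le1$,

$$|\mathbb E\phi(G+h)-\mathbb E\phi(G)-h\,\mathbb E\phi'(G)|=\Big|\int_0^h\mathbb E[\phi'(G+s)-\phi'(G)]\,ds\Big|\le C|h|^{1+a}.$$

Put $h=\varepsilon Z$ and average. The linear term vanishes.

(ii) The density of $G_\varepsilon$ is at most $CQ_G(\varepsilon)/\varepsilon\le C\varepsilon^{a-1}$ for every $a<\alpha$. Therefore $Q_G(\rho)\le C\varepsilon^\gamma+C\rho\,\varepsilon^{a-1}$. Taking $\rho=\varepsilon^{1+\gamma-a}$ gives $\alpha\ge\gamma/(1+\gamma-a)$. Letting $a\uparrow\alpha$ yields $\alpha(1-\alpha)\ge\gamma(1-\alpha)$. ∎

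If $d_{TV}(G_\varepsilon,G)\le C\,d_{FM}(G_\varepsilon,G)^\theta$, Lemma 4 gives $\theta(1+a)\le\alpha$ for all $a<\alpha$. This proves part 1.

### 3.2. Part 2

If $G$ has the law of $a+b(X_1+c)^p$, then $\alpha(G)=1/p$ and part 1 applies. For every other $G$, we show that $\alpha(G)\ge1/(p-1)$, which suffices by part 1. If $G\in\mathcal P_{p-1}$, this is the Carbery–Wright inequality. So assume that the symmetric kernel $f$ of the $p$-th chaos component of $G$ is nonzero.

We use the classical sublevel estimate (see [2]): if $|u^{(j)}|\ge\lambda$ on an interval $I$, then

$$\operatorname{Leb}\{x\in I:|u(x)-t|\le\varepsilon\}\le C_j(\varepsilon/\lambda)^{1/j}.\tag{11}$$

For a unit vector $e\in\ell^2$ write $X(e)=\sum e_iX_i$. Conditioning on the Gaussian coordinates orthogonal to $e$ restricts $G$ to a line in direction $e$, on which it is a polynomial in $X(e)$.

*Case 1: $f$ is not of the form $b\,e^{\otimes p}$.* By polarization and symmetry, there are unit vectors $v_1,v_2$ for which the vectors $f(v_i,\dots,v_i,\cdot)$ are linearly independent. The affine functions $\ell_i=\partial_{v_i}^{p-1}G$ then form a nondegenerate Gaussian pair. Put $\ell=\max(|\ell_1|,|\ell_2|)$.

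Fix $r\le1$ and consider the event $\{|G-t|\le\varepsilon,\ r\le|\ell_i|=\ell\le2r\}$. By (11), it meets each line in direction $v_i$ in a set of length at most $C(\varepsilon/r)^{1/(p-1)}$. Some nontrivial linear combination of $\ell_1,\ell_2$ is constant along these lines. It has a bounded density and is $O(r)$ on the event. The probability of the event is therefore at most

$$Cr(\varepsilon/r)^{1/(p-1)}\le C\varepsilon^{1/(p-1)}.$$

The region $\ell\ge1$ contributes at most $C\varepsilon^{1/(p-1)}$ by (11), and $\mathbb P(\ell\le2\varepsilon)\le C\varepsilon$. Summing over dyadic $r\in[\varepsilon,1]$ gives $Q_G(\varepsilon)\le C\varepsilon^{1/(p-1)}\log(e/\varepsilon)$.

*Case 2: $f=b\,e^{\otimes p}$ with $|e|=1$.* For a suitable constant $c$ and $S=X(e)+c$,

$$G=bS^p+\sum_{j=0}^{p-2}A_jS^j,$$

where the $A_j\in\mathcal P_{p-1-j}$ are jointly independent of $S$.

If $A_j=0$ for all $j\ge1$, then $A_0$ is nonconstant by our assumption on $G$. Hence $Q_G(\varepsilon)\le Q_{A_0}(\varepsilon)\le C\varepsilon^{1/(p-1)}$.

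Otherwise let $j\ge1$ be the largest index with $A_j\not\equiv0$. Put $r=|A_j|^{1/(p-j)}$ and condition on all the $A_i$. Fix a small constant $\kappa>0$.

- Where $|S|\ge\kappa r$, we have $|\partial_S^{p-1}G|\ge p!\,|b|\kappa r$. By (11), this part of $\{|G-t|\le\varepsilon\}$ has length at most $C(\varepsilon/r)^{1/(p-1)}$.
- Where $|S|\le\kappa r$, we have $|\partial_S^jG|\ge r^{p-j}/2$. This part has length at most $Cr\min\{1,(\varepsilon/r^p)^{1/j}\}\le C(\varepsilon/r)^{1/(p-1)}$.

Since $p-j\ge2$, the Carbery–Wright inequality gives $\mathbb E\,r^{-1/(p-1)}<\infty$. So again $Q_G(\varepsilon)\le C\varepsilon^{1/(p-1)}$. ∎

## 4. Proof of Theorem C

The upper bounds do not use Sections 2 and 3. They follow from the next estimate. For $R=1$ its left side is the quantity used in [1, 12] to measure Besov regularity.

**Proposition 5.** *Let $F\in\mathcal H_p$ with $\|F\|_2\ge\sigma$, let $R\in\mathcal P_p$, and let $0<\varepsilon\le1$. If $\phi\in C^1(\mathbb R)$ satisfies $|\phi|\le\varepsilon$ and $|\phi'|\le1$, then*

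$$|\mathbb E[R\,\phi'(F)]|\le C_{p,\sigma}\|R\|_2\,\omega_p(\varepsilon).$$

By $L^2$ approximation we may take $F$ and $R$ to be polynomials on $\mathbb R^n$. Put $a_k=|\nabla^kF(X)|$. The quantity $a_p=\sqrt{p!}\,\|F\|_2$ is constant. After rescaling $F$, $\phi$ and $R$, at a cost depending only on $\sigma$, we assume $a_p=1$ and $\|R\|_2\le1$.

The key point is that, because $LF=-pF$, the simultaneous smallness of two consecutive derivatives behaves like a condition of codimension two. This is the content of Lemma 7.

### 4.1. Averaging over rotations

Let $X,Y_1,Y_2$ be independent standard Gaussian vectors in $\mathbb R^n$, and put

$$T_i=Y_i\cdot\nabla_X-X\cdot\nabla_{Y_i}\qquad(i=1,2).$$

The following lemma is a variant of Kane's strong anticoncentration lemma [10, §2.4]. We add a weight and allow the polynomials to depend on the $Y_i$.

**Lemma 6.** *Let $U,V$ be polynomials in $(X,Y_1,Y_2)$ of degree at most $p$, and let $w\ge0$ be a polynomial in $X$ of degree at most $2p$. Put $J=T_1U\,T_2V-T_2U\,T_1V$. Then, for $x,y>0$,*

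$$\mathbb E\big[w\,|T_1U|\,\mathbf 1_{|U|\le x}\big]\le C_p\,x\,\mathbb Ew,\qquad\mathbb E\big[w\,|J|\,\mathbf 1_{|U|\le x,\,|V|\le y}\big]\le C_p\,xy\,\mathbb Ew.$$

*Proof.* The law of the $n\times3$ matrix $\mathbf M=(X,Y_1,Y_2)$ is invariant under $\mathbf M\mapsto\mathbf Mg$ for $g\in SO(3)$. So it suffices to prove the second inequality for fixed $\mathbf M$, with expectation over Haar-distributed $g$.

Then $U,V,w$ are polynomials of bounded degree on $SO(3)\subset\mathbb R^9$, and $T_1,T_2$ act as fixed left-invariant vector fields. By equivalence of norms in finite dimension, $\max w\le C\int w\,dg$. Also $|J|\le C|dU\wedge dV|$. The coarea formula gives

$$\int|J|\,\mathbf 1_{|U|\le x,\,|V|\le y}\,dg\le C\int_{-x}^x\int_{-y}^y\operatorname{length}\{g:U=s,\ V=t\}\,dt\,ds.$$

For almost every $(s,t)$, the fibre is empty or a smooth curve in a fixed ball of $\mathbb R^9$, defined by equations of bounded degree. It meets almost every hyperplane in a bounded number of points, so its length is bounded by Crofton's formula.

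For the first inequality, use only the rotations of $(X,Y_1)$. On each orbit $U$ is a trigonometric polynomial of degree at most $p$, so it takes almost every value at most $2p$ times. ∎

**Lemma 7.** *Let $w$ be as in Lemma 6, and let $2\le j\le p$ and $3\le k\le p$. For positive $x,x',y,y'$ put*

$$A=\{a_{j-1}\le x,\ a_j\ge x'\},\qquad B=\{\max(a_{k-2},a_{k-1})\le y,\ a_k\ge y'\}.$$

*Then*

$$\mathbb E[w\mathbf 1_A]\le C_p\frac x{x'}\,\mathbb Ew,\qquad\mathbb E[w\mathbf 1_{A\cap B}]\le C_p\frac x{x'}\frac y{y'}\,\mathbb Ew.$$

*The case $j=k$ is allowed.*

*Proof.* Let $\Xi,\Xi'$ be tensors of orders $j-1$ and $k-2$ with independent standard Gaussian entries, independent of each other and of $(X,Y_1,Y_2)$. Define

$$U=\langle\nabla^{j-1}F(X),\Xi\rangle,\qquad W=\langle\nabla^{k-2}F(X),\Xi'\rangle,\qquad V=Y_2\cdot\nabla W.$$

Conditionally on $X$, the $L^2$ norms of $U$, $T_1U$ and $V$ are $a_{j-1}$, $a_j$ and $a_{k-1}$.

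On $A$, the Paley–Zygmund and Markov inequalities show that, with conditional probability at least $c>0$, both $|T_1U|\ge x'/2$ and $|U|\le Cx$. Thus

$$\tfrac12cx'\,\mathbb E[w\mathbf 1_A]\le\mathbb E\big[w|T_1U|\mathbf 1_{|U|\le Cx}\big]\le C'x\,\mathbb Ew,$$

where Lemma 6 is applied for fixed $\Xi$. This is the first bound. It implies the second when $y\ge y'/(2p)$, so assume $y<y'/(2p)$.

Write $g=\nabla U$, $H=\nabla^2W$ and $\ell=LW=\operatorname{tr}H-X\cdot\nabla W$, with derivatives taken in $X$. Then

$$T_iU=g\cdot Y_i,\qquad T_1V=Y_1\cdot HY_2,\qquad T_2V=S:=Y_2\cdot HY_2-\operatorname{tr}H+\ell.$$

Hence $J=Y_1\cdot\big(Sg-(g\cdot Y_2)HY_2\big)$. Wick's formula gives

$$\mathbb E_YS^2=2|H|^2+\ell^2,\qquad\mathbb E_Y[S\,(g\cdot Y_2)(Hg\cdot Y_2)]=2|Hg|^2+\ell\,g\cdot Hg,$$

$$\mathbb E_Y[(g\cdot Y_2)^2|HY_2|^2]=|g|^2|H|^2+2|Hg|^2.$$

Combining these and using $|Hg|\le|H||g|$, we get

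$$\begin{aligned}\mathbb E_YJ^2&=3|g|^2|H|^2-2|Hg|^2-2\ell\,g\cdot Hg+\ell^2|g|^2\\&\ge|g|^2(|H|-|\ell|)^2\ \ge\ |g|^2\big(\tfrac12|H|^2-\ell^2\big).\end{aligned}$$

Now we use that $F$ lies in a single chaos. For fixed $\Xi'$ we have $W\in\mathcal H_{p-k+2}$, so $|\ell|\le p|W|$. Averaging over $\Xi$ and $\Xi'$ gives

$$\mathbb E[J^2\mid X]\ge a_j^2\big(\tfrac12a_k^2-p^2a_{k-2}^2\big)\ge\tfrac14(x'y')^2\qquad\text{on }A\cap B.$$

Given $X$, the variable $J$ is a Gaussian polynomial of degree at most $5$. So on $A\cap B$, with conditional probability at least $c>0$, we have simultaneously $|J|\ge x'y'/4$, $|U|\le Cx$ and $|V|\le Cy$. The second inequality of Lemma 6, applied for fixed $\Xi,\Xi'$, completes the proof. ∎

### 4.2. Proof of Proposition 5

*Step 1: dyadic localization.* Fix a smooth $\psi\ge0$, supported in $(1/2,2)$, with $\sum_{i\in\mathbb Z}\psi(2^{-i}x)=1$ for $x>0$. For $\lambda=(\lambda_1,\dots,\lambda_{p-1})\in(2^{\mathbb Z})^{p-1}$ put

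$$\chi_\lambda=\prod_{k=1}^{p-1}\psi(a_k/\lambda_k),\qquad\Omega_\lambda=\{\lambda_k/2\le a_k\le2\lambda_k\text{ for }1\le k<p\}.$$

Then $\sum_\lambda\chi_\lambda=1$ almost surely. Set $\lambda_0=\varepsilon$, $\lambda_p=1$ and $r_k=\lambda_{k-1}/\lambda_k$, so that $r_1\cdots r_p=\varepsilon$. Define

$$s=\min_{1\le k\le p}r_k,\qquad s'=\min(1,r_2,\dots,r_p),\qquad u=\min\Big(1,\ \min_{3\le k\le p}\frac{\max(\lambda_{k-2},\lambda_{k-1})}{\lambda_k}\Big).$$

Note that $s\le\varepsilon^{1/p}\le1$, so $s=\min(r_1,s')$. Note also that $s'\le u$.

Take $w=1+R^2+|\nabla R|^2$, for which $\mathbb Ew\le C$. We have

$$m_\lambda:=\mathbb E[w\mathbf 1_{\Omega_\lambda}]\le Cs'u.\tag{12}$$

This is trivial if $s'=1$. It is the first bound of Lemma 7 if $s'<u=1$, and the second bound if $u<1$.

*Step 2: integration by parts.* Clearly $|\mathbb E[R\chi_\lambda\phi'(F)]|\le m_\lambda$. For a second bound, let $v=R\chi_\lambda\nabla F/a_1^2$. Since $|\nabla a_k|\le a_{k+1}$, we have $|\nabla\chi_\lambda|\le C/s'$. Also $|\nabla(\nabla F/a_1^2)|\le3a_2/a_1^2$. Hence

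$$|v|^2+|\nabla v|^2\le C(\lambda_1s')^{-2}\,w\,\mathbf 1_{\Omega_\lambda}.$$

As $\nabla^*v$ vanishes outside $\Omega_\lambda$, (4) gives

$$|\mathbb E[R\chi_\lambda\phi'(F)]|=|\mathbb E[\phi(F)\nabla^*v]|\le\varepsilon\,\mathbb P(\Omega_\lambda)^{1/2}\|\nabla^*v\|_2\le Cm_\lambda\frac{r_1}{s'}.$$

Taking the better of the two bounds and using (12), we obtain

$$|\mathbb E[R\phi'(F)]|\le C\sum_\lambda su.\tag{13}$$

*Step 3: summation.* If $k\ge3$, one of $\lambda_{k-1},\lambda_{k-2}$ is at least $u\lambda_k$. Descending from $\lambda_p=1$ gives $\max(\lambda_1,\lambda_2)\ge u^{p-2}$. Since $\varepsilon\ge s\lambda_1$ and $\varepsilon\ge s^2\lambda_2$, it follows that

$$s^2u^{p-2}\le\varepsilon.\tag{14}$$

If $s\ge s_0$, each $r_k$ lies in $[s_0,\varepsilon/s_0^{p-1}]$. The dyadic numbers $r_2,\dots,r_p$ determine $\lambda$, so

$$\#\{\lambda:\ s\ge2^{-i}\varepsilon^{1/p}\}\le(pi+1)^{p-1}\qquad(i\ge0).\tag{15}$$

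*Case $p\ge5$.* By (14),

$$su\le\varepsilon^{2/p}\big(s/\varepsilon^{1/p}\big)^{(p-4)/(p-2)}.$$

So (15) gives

$$\sum_\lambda su\le C\varepsilon^{2/p}\sum_{i\ge0}(i+1)^{p-1}2^{-i(p-4)/(p-2)}\le C\varepsilon^{2/p}.$$

*Case $p=4$.* By (14), $su\le\min(s,\sqrt\varepsilon)$. By (15), at most $C(\log(e/\varepsilon)+i)^3$ values of $\lambda$ have $s\ge2^{-i}\sqrt\varepsilon$. Hence the sum is at most $C\sqrt\varepsilon\log^3(e/\varepsilon)$.

For the remaining cases we use $\sum_{x\in2^{\mathbb Z}}\min(a/x,bx)\le C\sqrt{ab}$.

*Case $p=2$.* The sum is $\sum_{\lambda_1}\min(\varepsilon/\lambda_1,\lambda_1)\le C\sqrt\varepsilon$.

*Case $p=3$.* Here $s=\min(\varepsilon/\lambda_1,\lambda_1/\lambda_2,\lambda_2)$ and $u\le\min(1,\lambda_1)+\min(1,\lambda_2)$. We have

$$\sum_{\lambda_1}s\le C\sqrt\varepsilon\,\lambda_2^{-1/2},\qquad\sum_{\lambda_2}s\le\Big(\frac\varepsilon{\lambda_1}\Big)^{1/2}\sum_{\lambda_2}\min\Big(\frac{\lambda_1}{\lambda_2},\lambda_2\Big)^{1/2}\le C\sqrt\varepsilon\,\lambda_1^{-1/4}.$$

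Multiply the first bound by $\min(1,\lambda_2)$ and the second by $\min(1,\lambda_1)$, and sum over the remaining variable. Both series converge, so the total is at most $C\sqrt\varepsilon$.

With (13), this proves Proposition 5. ∎

### 4.3. The upper bounds

Write $\omega=\omega_p(\varepsilon)$. Let $f$ be continuous with $|f|\le1$.

*Part 1.* Use Proposition 5 with $R=1$. Choose $\phi$ with $\phi(t)=0$ such that $2\phi'$ is a continuous $[0,1]$-valued function, equal to $1$ on $[t-\varepsilon,t+\varepsilon]$ and to $0$ outside $[t-2\varepsilon,t+2\varepsilon]$. This gives $Q_F(\varepsilon)\le C\omega$. The choice $\phi(x)=\frac12\int_x^{x+h}f$ gives $d_{TV}(F,F+h)\le C\omega$ for $|h|\le\varepsilon$.

*Part 2.* Put $f_\varepsilon(x)=\mathbb Ef(x+\varepsilon Z)$ with $Z$ standard Gaussian, so that $|f_\varepsilon|\le1$ and $|f_\varepsilon'|\le1/\varepsilon$. Part 1 and the triangle inequality give $d_{TV}(F,F+\varepsilon z)\le C(1+|z|)\omega$ for all real $z$. Therefore

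$$|\mathbb Ef(F)-\mathbb Ef(G)|\le C\omega+|\mathbb Ef_\varepsilon(F)-\mathbb Ef_\varepsilon(G)|.\tag{16}$$

The last term is at most $d/\varepsilon$, and we may assume $0<d\le1$. Take $\varepsilon=d^{2/3}$ for $p=2,3$, take $\varepsilon=d^{2/3}\log^{-2}(e+1/d)$ for $p=4$, and take $\varepsilon=d^{p/(p+2)}$ for $p\ge5$.

*Part 3.* We may assume $\varepsilon\le\sigma/2$. Then $F_t=F+t(G-F)\in\mathcal H_p$ has norm at least $\sigma/2$ for $0\le t\le1$. With $R=(G-F)/\varepsilon$ and $\phi=\varepsilon f_\varepsilon$, Proposition 5 gives

$$|\mathbb Ef_\varepsilon(G)-\mathbb Ef_\varepsilon(F)|=\Big|\int_0^1\mathbb E[R\,\phi'(F_t)]\,dt\Big|\le C\omega.$$

Insert this into (16).

*Sequences.* Suppose $F_n\in\mathcal H_p$ converges in law to a nonconstant $F_\infty$. By [16, Theorem 3.1], all moments are bounded and the convergence holds in total variation. In particular $\|F_n\|_2\to\|F_\infty\|_2>0$. Apply part 2 to $(F_n,F_m)$ for large $n,m$, and let $m\to\infty$. The finitely many remaining indices are absorbed into the constant.

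### 4.4. Optimality

Put $\beta=\min(1/2,2/p)$.

For $p\le4$, let $G=H_p(X_1)$, where $H_p$ is the Hermite polynomial. It has a real critical point, so $Q_G(\varepsilon)\ge c\varepsilon^{1/2}$.

For $p\ge5$, let $G=\operatorname{Re}(X_1+iX_2)^p$. This polynomial is harmonic and homogeneous, so $G\in\mathcal H_p$. Moreover

$$Q_G(\varepsilon)\ge\mathbb P(X_1^2+X_2^2\le\varepsilon^{2/p})\ge c\varepsilon^{2/p}.$$

Together with part 1, this gives $\alpha(G)=\beta$ in both cases. Since $Q_G(\varepsilon)=d_{Kol}(G,G+2\varepsilon)$, both powers in part 1 are optimal.

Let $Z_n=(n\,p!)^{-1/2}\sum_{i=3}^{n+2}H_p(X_i)$. Then $G+\varepsilon Z_n$ lies in $\mathcal H_p$, has norm at least $\|G\|_2$, and is at $L^2$ distance $\varepsilon$ from $G$. By the central limit theorem it converges in law to $G_\varepsilon$ as $n\to\infty$, and by (2) it converges in total variation.

So part 3 with exponent $\gamma$ would imply $d_{TV}(G,G_\varepsilon)=O(\varepsilon^\gamma)$, and part 2 with exponent $\theta$ would imply $d_{TV}(G,G_\varepsilon)\le C\,d_{FM}(G,G_\varepsilon)^\theta$. Lemma 4 forces $\gamma\le\beta$ and $\theta\le\beta/(1+\beta)$. These are the exponents in Theorem C. ∎
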